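\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\tb}{\mathit{tb}}

\title[A short proof that $s$ and $2\tau$ differ]
{A short proof that the Ozsv\'ath--Szab\'o and Rasmussen invariants differ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden and Ording showed that $s=2$ and $\tau=0$ for the $2$-twisted
positive Whitehead double of the right-handed trefoil. We give a short
proof that uses neither a computer nor a calculation of knot Floer
homology groups. It applies equally to the $2g$-twisted double of every
positive braid knot of genus $g\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

The concordance invariant $\tau$ was extracted from knot Floer homology by
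Ozsv\'ath and Szab\'o \cite{FourBall} and by Rasmussen \cite{RasThesis}.
Rasmussen \cite{Ras} later built a second invariant, $s$, from Lee's
deformation \cite{Lee} of Khovanov homology \cite{Kh}. Both $\tau$ and
$s/2$ bound the slice genus, and they agree on torus knots, alternating
knots and quasipositive knots. Rasmussen conjectured that they always
agree. Hedden and Ording disproved this with the following example. Here
$D_+(K,t)$ is the $t$-twisted positive Whitehead double of $K$, and torus
knots are right-handed.

\begin{theorem}[\cite{HO}]\label{thm:main}
We have $\tau(D_+(T_{2,3},2))=0$ and $s(D_+(T_{2,3},2))=2$.
\end{theorem}

They also found $\tau$ for all twisted doubles of the $(2,2n+1)$ torus knots.

\begin{theorem}[\cite{HO}]\label{thm:2n}
For $n\ge1$,
\[
\tau(D_+(T_{2,2n+1},t))=
\begin{cases}0&\text{if } t\ge 2n,\\ 1&\text{if } t\le 2n-1.\end{cases}
\]
\end{theorem}

In \cite{HO} the value of $s$ is read from a computer calculation of
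Khovanov homology. The value of $\tau$ comes from a knot Floer complex with
$25$ generators, a calculation of Eftekhary \cite{Eft}, and six skein
sequences connecting the two. Hedden \cite{Hedden} subsequently determined
$\tau$ of every twisted double by analyzing a Heegaard diagram for it, and
his formula has been reproved with bordered Floer homology \cite{Levine}
and with immersed curves \cite{Chen}. For $s$, Lewark and Zibrowius
\cite{LZ} developed a multicurve theory of such satellites, which yields a
general formula in characteristic two. We use none of these results, and
obtain both theorems as cases of the following one.

\begin{theorem}\label{thm:braid}
Let $K$ be a knot of genus $g\ge1$ which is the closure of a positive
braid. Then $s(D_+(K,2g))=2$, while $\tau(D_+(K,t))$ is $0$ for $t\ge2g$
and $1$ for $t\le 2g-1$.
\end{theorem}

The statement about $\tau$ is contained in Hedden's formula. We have not
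found the statement about $s$ in the literature in this generality. It
confirms the expectation in \cite{HO} that the doubles of the knots
$T_{2,2n+1}$ include infinitely many counterexamples. For $n\ge2$ it does
not reach the larger twisting $t=3n-1$ suggested there on the basis of
computer calculations.

Each invariant is handled by one observation. For $s$: on the lowest
diagonal allowed by Ng's Thurston--Bennequin bound \cite{Ng}, the Khovanov
homology of a positive braid closure lies in a single homological degree.
A skein inequality carries this from the $2$-cable of $K$ to the double,
and leaves no room for $s\le0$. For $\tau$: the knot $D_+(K,t)$ becomes
trivial after $t$-surgery on a copy of $K$, and for $t\ge2g$ the Floer
homology of that surgery maps onto $\HFa(S^3)$.

The ingredients have precedents. Lemma \ref{lem:braid} is a variant of the
argument by which Ng shows that his bound is sharp for positive braids
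\cite[Proposition 8]{Ng}. Resolving a positive braid one crossing at a time
is also the method of Sto\v si\'c \cite{Stosic}; see \cite{Nahm} for a
recent application to $s$. Tagami \cite{Tagami} used skein sequences to
pass from cables to doubles with many twists. The way we combine the
surgery triangle with the adjunction inequality is taken from Lisca and
Stipsicz \cite{LS}. The range $t\le 2g-1$ is due to Livingston and Naik
\cite{LN}, and we recall a proof for completeness.

\section{Computation}

Let $K$ be the closure of a positive braid word with $b$ strands and $w$
letters. Seifert's algorithm gives a minimal genus surface, so
\[
2g=w-b+1 .
\]
We assume $g\ge1$. Let $A(t)$ be the oriented boundary of an annulus with
core $K$ and framing $t$. It is drawn as two oppositely oriented parallel
copies of the braid diagram, with $t-w$ right-handed full twists inserted.
Adding a clasp with two positive crossings gives $D(t)=D_+(K,t)$. This knot
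bounds a genus one surface $S$, obtained by plumbing a Hopf band to the
annulus.

Write $(L_+,L_-,L_o)$ for three links that have, at one place, a positive
crossing, a negative crossing and the oriented smoothing. With $U$ the
unknot, we have two such triples:
\begin{equation}\label{eq:triples}
(D(t),\,U,\,A(t))\qquad\text{and}\qquad (A(t),\,A(t+1),\,U).
\end{equation}
The first occurs at a crossing of the clasp. The second occurs at a
crossing of a left-handed twist. That crossing is positive because the
strands are oppositely oriented, and its oriented smoothing cuts the
annulus into a disk.

\subsection{Computation of $s$}

We work over $\mathbb Q$. The Khovanov complex of an unoriented diagram $P$
in $S^2$ is generated by smoothings whose circles are labeled $v_+$ or
$v_-$. Grade it by the number $r$ of $1$-smoothings and by
$u=\#v_+-\#v_-$. The differential has bidegree $(1,-1)$. Write $H^{r,u}(P)$
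for the homology and $h^{r,u}(P)$ for its dimension. If $P_0$ and $P_1$ are
the $0$- and $1$-smoothings of $P$ at a crossing, then the complex of $P_1$
is a subcomplex with quotient that of $P_0$. This gives the exact sequence
\begin{equation}\label{eq:les}
H^{r-1,u}(P_1)\to H^{r,u}(P)\to H^{r,u}(P_0)\to H^{r,u-1}(P_1).
\end{equation}
For an oriented link $L$, put $d^{i,k}(L)=\dim\Kh^{i,i+k}(L)$, where $i$ is
the homological and $i+k$ the quantum degree. If $P$ is a diagram of $L$
with $\nu$ negative crossings and writhe $\omega$, the usual normalization
reads
\begin{equation}\label{eq:shift}
d^{i,k}(L)=h^{i+\nu,\,k-\omega}(P).
\end{equation}
In particular $d^{i,k}(U)=0$ for $k\le-2$.

Recall that a Legendrian front becomes a diagram when its cusps are rounded
and the strand of smaller slope is placed on top at each crossing. We use
Ng's bound in the following form.

\begin{theorem}[Ng {\cite[Theorem 1 and Proposition 5]{Ng}}]\label{thm:ng}
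If $P$ comes from a front with $c$ right cusps, then $H^{r,u}(P)=0$ for
$u<-c$.
\end{theorem}

\begin{lemma}\label{lem:braid}
Let $P$ be the closure of a positive braid word on $N$ strands. Then
$H^{r,u}(P)=0$ whenever $r\ne0$ and $u\le-N$.
\end{lemma}

\begin{proof}
We induct on the length of the word. For the empty word the complex is
supported in $r=0$. Otherwise write the word as $\sigma_m\gamma$ and
smooth the first crossing. Then $P_0$ is the closure of $\gamma$, to which
the inductive hypothesis applies.

To draw $P_1$, lay $\gamma$ out horizontally as a front, with its strands
numbered from the top. Join the ends numbered $m$ and $m+1$ by a cusp on
each side. Close the strands $1,\dots,m-1$ above $\gamma$ and the strands
$m+2,\dots,N$ below it, using one left and one right cusp for each
(Figure \ref{fig:front}). The resulting diagram is isotopic in $S^2$ to
$P_1$, and it has only $1+(N-2)=N-1$ right cusps. By Theorem \ref{thm:ng},
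$H^{r-1,u}(P_1)=0$ for $u\le-N$. Now apply \eqref{eq:les}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55,thick]
\draw (0,0.6) rectangle (2,4.4);
\node at (1,2.5) {$\gamma$};
\draw (0,3) to[out=180,in=0] (-1.8,2.5) to[out=0,in=180] (0,2);
\draw (2,3) to[out=0,in=180] (3.8,2.5) to[out=180,in=0] (2,2);
\draw (0,4) to[out=180,in=0] (-1.8,4.5) to[out=0,in=180] (0,5) -- (2,5)
  to[out=0,in=180] (3.8,4.5) to[out=180,in=0] (2,4);
\draw (0,1) to[out=180,in=0] (-1.8,0.5) to[out=0,in=180] (0,0) -- (2,0)
  to[out=0,in=180] (3.8,0.5) to[out=180,in=0] (2,1);
\end{tikzpicture}
\caption{A front for $P_1$ when $N=4$ and $m=2$.}
\label{fig:front}
\end{figure}

The next inequality is a standard consequence of \eqref{eq:les}.

\begin{lemma}\label{lem:skein}
For every triple $(L_+,L_-,L_o)$,
\[
d^{i,k}(L_+)\le d^{i,k-1}(L_o)+d^{i-1,k-2}(L_o)+d^{i-2,k-2}(L_-).
\]
\end{lemma}

\begin{proof}
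Let $P_+,P_-,P_o$ be the three diagrams and $P_e$ the unoriented smoothing.
The pair $(P_0,P_1)$ is $(P_o,P_e)$ for $P_+$ and $(P_e,P_o)$ for $P_-$.
So \eqref{eq:les} gives
\begin{align*}
h^{r,u}(P_+)&\le h^{r,u}(P_o)+h^{r-1,u}(P_e),\\
h^{r-1,u}(P_e)&\le h^{r-1,u}(P_-)+h^{r-1,u-1}(P_o).
\end{align*}
If $P_o$ has $\nu$ negative crossings and writhe $\omega$, these numbers
are $(\nu,\omega+1)$ for $P_+$ and $(\nu+1,\omega-1)$ for $P_-$. Combine
the inequalities with $r=i+\nu$ and $u=k-\omega-1$, and use
\eqref{eq:shift}.
\end{proof}

\begin{prop}\label{prop:s}
$s(D(2g))=2$.
\end{prop}

\begin{proof}
Let $k\le-2$. Apply Lemma \ref{lem:skein} to the second triple in
\eqref{eq:triples}. The two unknot terms vanish, leaving
\[
d^{i,k}(A(t))\le d^{i-2,k-2}(A(t+1)).
\]
Starting at $t=2g$, we reach $t=w$ after $b-1$ such steps. The diagram $P$
of $A(w)$ has no inserted twists, so it has $2w$ crossings of each sign.
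By \eqref{eq:shift},
\[
d^{i,k}(A(2g))\le d^{i-2(b-1),\,k-2(b-1)}(A(w))=h^{i+4g,\;k+2-2b}(P).
\]
As an unoriented diagram, $P$ is the closure of a positive word on $2b$
strands: each $\sigma_m$ has been replaced by
$\sigma_{2m}\sigma_{2m-1}\sigma_{2m+1}\sigma_{2m}$. Lemma \ref{lem:braid}
therefore shows that
\begin{equation}\label{eq:vanish}
d^{i,k}(A(2g))=0\qquad\text{for } k\le-2 \text{ and } i\ne-4g.
\end{equation}

Now apply Lemma \ref{lem:skein} to the first triple. For $j\le-1$,
\[
d^{0,j}(D(2g))\le d^{0,j-1}(A(2g))+d^{-1,j-2}(A(2g))+d^{-2,j-2}(U).
\]
The right side is zero by \eqref{eq:vanish}, since $g\ge1$. Thus
$\Kh^{0,j}(D(2g))=0$ for all $j<0$. For any knot, $s$ is even,
$\Kh^{0,s-1}\ne0$, and $s$ is at most twice the genus \cite{Ras}. The first
two facts give $s(D(2g))\ge2$, and the third gives equality.
\end{proof}

\noindent{\bf Remark:} For the trefoil, the same inequalities confine the
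part of $\Kh^{i,j}(D(2))$ with $j-i<0$ to $i\in\{-4,-3\}$. This agrees with
the Poincar\'e polynomial printed in \cite{HO}, whose only such term has
$(i,j)=(-4,-5)$.

\subsection{Computation of $\tau$}

Floer homology is taken with $\mathbb Z/2$ coefficients. A cobordism $W$
induces maps $F_{W,\mathfrak t}$ on $\HFa$, one for each $\mathrm{Spin}^c$
structure, and $F_W$ denotes their sum. For a null-homologous knot $J$ in a
rational homology sphere $Y$ and a nonzero class $x\in\HFa(Y,\mathfrak s)$,
let $\tau_x(Y,J)$ be the least level of the knot filtration that contains a
cycle representing $x$. Thus $\tau(J)=\tau_x(S^3,J)$ for the generator $x$
of $\HFa(S^3)$. If $J$ bounds a disk in $Y$, the filtration is concentrated
in level zero and $\tau_x(Y,J)=0$ for all $x$. We need three general
properties.

\begin{enumerate}
\item \emph{Surgery triangle} (\cite[Theorem 9.16]{Props}; see
\cite[Section 2]{LS}). For a knot $K'\subset S^3$ and an integer $t$, the
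sequence
\[
\HFa(S^3_t(K'))\xrightarrow{\;F_W\;}\HFa(S^3)
\xrightarrow{\;F_X\;}\HFa(S^3_{t-1}(K'))
\]
is exact. Here $X$ is the $2$-handle cobordism along $K'$ with framing
$t-1$, and $W$ is given by a $2$-handle that is attached inside the surgery
solid torus and undoes the surgery.

\item \emph{Adjunction} \cite[Proposition 2.1]{LS}. If a $2$-handle
cobordism $X$ starting at $S^3$ contains a smooth closed oriented surface
of genus $g\ge1$ and self-intersection greater than $2g-2$, then $F_X=0$.

\item \emph{Handle maps respect the filtration} \cite[Section 8]{Knots}.
Let $W\colon Y\to Y'$ be a $2$-handle cobordism between rational homology
spheres, attached away from a Seifert surface for $J\subset Y$. If
$F_{W,\mathfrak t}(x)=y\ne0$, then $\tau_y(Y',J)\le\tau_x(Y,J)$. (This is
also the case $\Sigma=J\times[0,1]$ of \cite[Theorem 1]{HR}.)
\end{enumerate}

\begin{prop}\label{prop:zero}
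If $t\ge2g$, then $\tau(D(t))=0$.
\end{prop}

\begin{proof}
Let $a\subset S$ be the core of the $t$-framed annulus, and let $K'$ be its
push-off in a direction normal to $S$. Then $K'$ is a copy of $K$, disjoint
from $S$, and $a$ is a $t$-framed longitude of it. In $Y=S^3_t(K')$, the
annulus traced by the push-off joins up with a meridian disk of the surgery
solid torus. So $a$ bounds a disk in $Y$ whose interior misses $S$. Since
$S$ has genus one and $a$ is nonseparating, compressing $S$ along this disk
shows that $D(t)$ bounds a disk in $Y$.

Consider the sequence (1). A Seifert surface for $K'$ and the core of the
handle form a closed surface in $X$ of genus $g$ and self-intersection
$t-1>2g-2$. By (2) we have $F_X=0$, so $F_W$ is onto. Hence some
$F_{W,\mathfrak t}$ takes a class $x$ to the generator of $\HFa(S^3)$. The
handle of $W$ misses $S$, so (3) gives
\[
\tau(D(t))\le\tau_x(Y,D(t))=0 .
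\]
Conversely, $\tau(L_+)\ge\tau(L_-)$ for a crossing change of knots
\cite{FourBall}, and the first triple in \eqref{eq:triples} gives
$\tau(D(t))\ge\tau(U)=0$.
\end{proof}

\noindent{\bf Remark:} This proof does not use the positivity of $K$.

\subsection{Doubles of positive braid knots and of $(2,2n+1)$ torus knots}

The remaining values of $t$ are covered by the Legendrian doubling
construction of Rudolph \cite{Rudolph} and Akbulut--Matveyev \cite{AM}.
Recall that $\tb$ of a front is its writhe minus its number of right cusps.

\begin{prop}[\cite{LN}]\label{prop:one}
If $t\le2g-1$, then $\tau(D(t))=1$.
\end{prop}

\begin{proof}
Closing the braid with $b$ nested pairs of cusps gives a front for $K$ with
$\tb=w-b=2g-1$. Add zigzags until $\tb=t$. This front and an oppositely
oriented vertical translate form a front for $A(t)$ with
$\tb=t+t-2t=0$. Insert the clasp as a right cusp hooked through a left
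cusp. This adds two positive crossings and one right cusp, so $D(t)$ has a
front with $\tb=1$. Plamenevskaya's inequality $\tb\le2\tau-1$ \cite{Pl}
gives $\tau(D(t))\ge1$. Equality holds because $\tau$ is at most the genus
\cite{FourBall}.
\end{proof}

Propositions \ref{prop:s}, \ref{prop:zero} and \ref{prop:one} together
prove Theorem \ref{thm:braid}. The knot $T_{2,2n+1}$ is the closure of
$\sigma_1^{2n+1}$, so it has $b=2$, $w=2n+1$ and $g=n$. This gives Theorem
\ref{thm:2n} and
\[
s(D_+(T_{2,2n+1},2n))=2,\qquad \tau(D_+(T_{2,2n+1},2n))=0
\qquad(n\ge1).
\]
These knots are distinct, as $D(t)$ has determinant $|4t+1|$. The case
$n=1$ is Theorem \ref{thm:main}. \qed

\end{document}
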